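\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathsf{D}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\pr}[2]{\left\langle #1\,,\,#2\right\rangle}
\newcommand{\dl}[1]{\frac{\delta\ell}{\delta #1}}

\title{A Direct Variational Proof of the Stochastic Euler--Poincar\'e Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper simplifies the proof of Holm's theorem that stationary points of the stochastically constrained fluid action satisfy the Stratonovich Euler--Poincar\'e equations. The usual argument first finds the evolution of the advected quantity $q$ and its multiplier $p$. It then needs a second calculation, which differentiates the momentum $p\diamond q$ and eliminates $p$. We remove that calculation. Varying $q$ gives one identity, valid for every test field. A fixed test field turns it into the multiplier equation, and the test field $-\pounds_\eta q$ turns it into the momentum equation. The argument is rigorous and requires no stochastic flow. Its fundamental lemma is the classical fact that a continuous function with zero weak derivative is constant.
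\end{abstract}

\section{Introduction}

In this paper we reprove the main theorem of Holm \cite[\S2]{Ho2015}, which underlies the fluid models now known as Stochastic Advection by Lie Transport. The theorem concerns a Lagrangian $\ell(u,q)$, depending on a velocity $u$ and on quantities $q$ carried by the Stratonovich vector field
\begin{equation}\label{dx}
dx_t=u\,dt-\sum_{i=1}^K\xi_i\circ dW_i(t)\,.
\end{equation}
The $\xi_i$ are given smooth vector fields and the $W_i$ are independent Brownian motions. Whenever an expression $F(v)$ is linear in a vector field $v$, we write $F(dx_t)$ for $F(u)\,dt-\sum_iF(\xi_i)\circ dW_i$. With $\pounds$ denoting the Lie derivative, the action is
\begin{equation}\label{action}
S(u,p,q)=\int_0^T\Big(\ell(u,q)\,dt+\pr{p}{\circ\,\D q}\Big)\,,
\qquad\text{where}\qquad \D:=d+\pounds_{dx_t}\,.
\end{equation}

\begin{definition}[Dual operations]
For a test vector field $\eta$ and a test field $a$ of the same type as $q$, set
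\begin{equation}\label{duals}
\pr{p\diamond q}{\eta}=-\pr{p}{\pounds_\eta q}\,,\qquad
\pr{\pounds_v^Tp}{a}=\pr{p}{\pounds_va}\,,\qquad
\pr{\pounds_vm}{\eta}=-\pr{m}{[v,\eta]}\,.
\end{equation}
Here $[v,\eta]=\pounds_v\eta$ is the commutator of vector fields, so the last formula is the weak form of the usual Lie derivative of a 1-form density $m$.
\end{definition}

In this notation the noise term of \eqref{action} is $\int\sum_i\pr{p\diamond q}{\xi_i}\circ dW_i$, as in the statement in \cite{Ho2015}.

\paragraph{Main result.}
We show that stationarity of $S$ in $q$ says directly that
\begin{equation}\label{master}
d\pr{p}{\phi}=\pr{\dl q}{\phi}dt+\pr{p}{\circ\,\D\phi}
\end{equation}
for every semimartingale test field $\phi$. The evolution equations for $p$ and for the momentum $m=p\diamond q$ are the two cases $\phi=a$ and $\phi=-\pounds_\eta q$ of this identity.

\begin{remark}[Earlier derivations]\label{earlier}
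The proof in \cite{Ho2015} is formal. Later treatments include Cruzeiro, Holm and Ratiu \cite{CrHoRa2018} for finite-dimensional Lie algebra actions, Bethencourt de Le\'on et al.\ \cite{BHLT2020} using the Kunita--It\^o--Wentzell formula, Street and Crisan \cite{StCr2021} using a stochastic fundamental lemma, and Crisan et al.\ \cite{CHLN2022} using a product rule and a fundamental lemma for rough paths. A recent survey is \cite{Ho2026}.

The shortest earlier route known to us has two stages. The first obtains $m=p\diamond q$ and the equations for $q$ and $p$. The second expands $d(p\diamond q)$ by the Stratonovich product rule, substitutes both equations, and recombines $(\pounds_v^Tp)\diamond q-p\diamond\pounds_vq$ into $-\pounds_vm$. This is the lemma of \cite[\S2]{Ho2015}. One can abbreviate it by saying that $\D$ obeys a Leibniz rule for $\diamond$, but proving that rule takes the same calculation. The proof below never expands $d(p\diamond q)$, and it reaches the momentum equation without using the equation for $p$.
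\end{remark}

\begin{remark}[Origins of the method]
The ingredients are classical. Integrating by parts so as to avoid differentiating the momentum is due to du Bois-Reymond \cite{dBR1879}. Multiplying an infinitesimal transformation by a function of time is a familiar way to prove Noether's theorem. The variation $\delta q=-\pounds_\eta q$ belongs to the theory of Lin constraints and Euler--Poincar\'e reduction \cite{CeMa1987,HoMaRa1998}. The closest deterministic work we know is that of Cotter and Holm \cite{CoHo2013}, who use variations generated by a vector field in a Clebsch action. State-dependent variations of semimartingales appear in L\'azaro-Cam\'i and Ortega \cite{LaOr2008}, and, with a deterministic time cutoff like ours, in Saha \cite{Sa2025}.

Our contribution is to apply this variation in \eqref{action} to $q$ alone. The Euler--Poincar\'e variation would also move the velocity, by $\delta u\,dt=d\eta+[dx_t,\eta]$. That expression has a martingale part unless $\eta$ solves a stochastic equation of its own. With $u$ held fixed, any smooth compactly supported $\eta$ will do.
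\end{remark}

\paragraph{Plan of the paper.}
Section \ref{sec-main} fixes the setting and contains the whole proof. Section \ref{sec-ito} adds the converse, shows that nonrandom variations define the same stationary points, and explains the role of the Stratonovich convention. Section \ref{sec-ex} gives two examples, and Section \ref{sec-concl} concludes.

\section{Stationary points of the Stratonovich action}\label{sec-main}

\subsection{Fields and variations}\label{sec-setting}

This subsection gives a precise form to the conventions of \cite{Ho2015}, under which fields are smooth in space, all objects are semimartingales in time, and boundary terms are dropped.

\paragraph{Fields.}
Let $M$ be a manifold without boundary, such as $\mathbb R^3$, a torus, or the interior of a flow domain. Let $\X$ be its space of smooth vector fields. Let $V$ be the space of smooth sections of a finite direct sum of bundles of tensors or tensor densities. A \emph{test field} is a nonrandom, time-independent, smooth field with compact support. The duals $\X^*$ and $V^*$ are spaces of distributions, and they contain the smooth dual fields through the $L^2$ pairing. The one geometric fact we need is the commutator formula on $V$,
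\begin{equation}\label{comm}
\pounds_v\pounds_\eta-\pounds_\eta\pounds_v=\pounds_{[v,\eta]}\,.
\end{equation}

All processes are continuous and adapted on $[0,T]$, and $u$ takes values in $\X$. The processes $q\in V$ and $p\in V^*$ are semimartingales. These properties are meant locally in space: after multiplication by a smooth cutoff, they hold in every Sobolev space $H^k$ for $\X$ and $V$, and in some $H^k$, $k\in\mathbb Z$, for the duals. Of the Lagrangian we ask only that the variation of $\int\ell\,dt$ be given by variational derivatives $\delta\ell/\delta u\in\X^*$ and $\delta\ell/\delta q\in V^*$ which are continuous and adapted along $(u,q)$.

\paragraph{Calculus.}
We use three standard properties of the Stratonovich integral of continuous semimartingales. See \cite[Ch.~III]{IkWa1981}, and \cite{Me1982} for stochastic integration in Hilbert spaces.
\begin{enumerate}[(a)]
\item The integral is bilinear and commutes with fixed continuous linear operators.
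\item If $d\phi=\psi\circ dZ$ for a real semimartingale $Z$, then $\pr{p}{\circ\,d\phi}=\pr{p}{\psi}\circ dZ$. Here $\psi$ is a semimartingale, or merely continuous and adapted when $Z=t$.
\item A nonrandom smooth factor $f(t)$ may be moved outside a differential $\pr{p}{\circ\,d\phi}$ when it multiplies $p$ or $d\phi$, and $d(f\phi)=f'\phi\,dt+f\,d\phi$.
\end{enumerate}

\paragraph{Variations.}
A \emph{variation} is a triple $(\delta u,\delta p,\delta q)$ of processes of the same kind as $(u,p,q)$, vanishing outside a nonrandom compact subset of $(0,T)\times M$. Along $(u,p,q)+\epsilon(\delta u,\delta p,\delta q)$ the constraint term of \eqref{action} is a polynomial in $\epsilon$. Reading off the linear term gives
\begin{equation}\label{dS}
\delta S=\int_0^T\bigg(\pr{\dl u-p\diamond q}{\delta u}dt+\pr{\delta p}{\circ\,\D q}
+\pr{\dl q}{\delta q}dt+\pr{p}{\circ\,\D\,\delta q}\bigg)\,.
\end{equation}
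As usual, this formula defines $\delta S$ even if $S$ diverges on an unbounded domain. The triple $(u,p,q)$ is \emph{stationary} if, for each variation, $\delta S=0$ almost surely.

\subsection{The stochastic Euler--Poincar\'e (SEP) theorem}

\begin{theorem}[Stratonovich SEP equations; Holm \cite{Ho2015}]\label{SEP}
At a stationary point of \eqref{action}, the momentum $m:=\delta\ell/\delta u$ equals $p\diamond q$, and
\begin{equation}\label{SEP-eqns}
dm+\pounds_{dx_t}m=\dl q\diamond q\,dt\,,\qquad
dq+\pounds_{dx_t}q=0\,,\qquad
dp=\dl q\,dt+\pounds^T_{dx_t}p\,.
\end{equation}
That is, each equation, paired with any test field and integrated from $0$ to $t$, holds almost surely for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Throughout, $f\in C_c^\infty(0,T)$ is nonrandom. We apply du Bois-Reymond's lemma path by path, in the following form.

\begin{lemma}\label{dBR}
Let $A$ and $B$ be continuous real semimartingales. If $\int_0^T(f'A\,dt+f\,dB)=0$ almost surely for each $f$, then $dA=dB$.
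\end{lemma}

\begin{proof}[Proof of the lemma]
By (c), the hypothesis reads $\int_0^Tf'(A-B)\,dt=0$. Outside one null set this holds for a countable $C^1$-dense family of $f$, and hence for all $f$. The continuous path $A-B$ therefore has zero weak derivative and is constant.
\end{proof}

\noindent\emph{Varying $u$ and $p$.}
In \eqref{dS} take first $\delta u=f\eta$ alone, and then $\delta p=f\pi$ alone, where $\eta$ and $\pi$ run through countable dense sets of test fields. The lemma with $A=0$, together with continuity in time, gives
\begin{equation}\label{first-two}
m=p\diamond q\qquad\text{and}\qquad \D q=0\,.
\end{equation}

\noindent\emph{Varying $q$.}
Let $\phi$ be any semimartingale in $V$ supported in a fixed compact set, and take $\delta q=f\phi$ alone. Since $\D(f\phi)=f'\phi\,dt+f\,\D\phi$, stationarity reads
\[
\int_0^T f'\pr{p}{\phi}dt+\int_0^Tf\bigg(\pr{\dl q}{\phi}dt+\pr{p}{\circ\,\D\phi}\bigg)=0\,.
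\]
By the lemma, this is the identity \eqref{master}.

For a test field $\phi=a$ we have $\D\phi=\pounds_{dx_t}a$, and \eqref{master} is the equation for $p$.

For $\phi=-\pounds_\eta q$, with $\eta$ a test vector field, equations \eqref{comm} and \eqref{first-two} give
\[
\D\phi=-\pounds_\eta\D q-\pounds_{[dx_t,\eta]}\,q=-\pounds_{[dx_t,\eta]}\,q\,.
\]
By (b) and the definition of $\diamond$, the identity \eqref{master} now reads, term by term,
\begin{equation}\label{weak-m}
d\pr{m}{\eta}=\pr{\dl q\diamond q}{\eta}dt+\pr{m}{[dx_t,\eta]}\,.
\end{equation}
The last term is $-\pr{\pounds_{dx_t}m}{\eta}$, so this is the equation for $m$.
\end{proof}

\begin{remark}[Other noises]
No property of Brownian motion was used, so the $W_i$ may be any continuous real semimartingales, independent or not.
\end{remark}

\section{Stratonovich versus It\^o actions}\label{sec-ito}

The proof above never expands the differential of a product of two random factors. This section, which is not needed for Theorem \ref{SEP}, shows where the Stratonovich product rule belongs.

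\subsection{Stratonovich action}

Our variations are semimartingales, in keeping with \cite{Ho2015,StCr2021,Sa2025}. One could instead allow only variations that are smooth in time, as is done for rough paths in \cite{CHLN2022}. The stationary points are the same.

\begin{proposition}[Converse]\label{converse}
The following are equivalent.
\begin{enumerate}[(i)]
\item The triple $(u,p,q)$ is stationary.
\item $\delta S=0$ almost surely for each nonrandom smooth variation.
\item $\delta\ell/\delta u=p\diamond q$, and $q$ and $p$ satisfy their equations in \eqref{SEP-eqns}.
\end{enumerate}
In particular, Theorem \ref{SEP} also holds under hypothesis (ii).
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). The proof of Theorem \ref{SEP} obtained (iii) from the nonrandom smooth variations $f\eta$, $f\pi$ and $fa$, so (ii) implies (iii). Assume (iii). The first two terms of \eqref{dS} vanish. By the equation for $p$ and the Stratonovich product rule, the other two add up to
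\[
\int_0^T\Big(\pr{\circ\,dp}{\delta q}+\pr{p}{\circ\,d\,\delta q}\Big)=\pr{p}{\delta q}\Big|_0^T=0\,.\qedhere
\]
\end{proof}

\subsection{It\^o action}

Properties (a)--(c) also hold for It\^o integrals. Suppose every integral in \eqref{dx} and \eqref{action} is read in the It\^o sense. The same proof then shows that a stationary point satisfies the It\^o version of \eqref{master}. Comparing the cases $\phi=a$ and $\phi=W_i\,a$ gives
\[
d\big(W_i\pr{p}{a}\big)=W_i\,d\pr{p}{a}+\pr{p}{a}dW_i\,.
\]
By It\^o's formula, the covariation of $W_i$ with $\pr{p}{a}$ must vanish. By the case $\phi=a$, that covariation is $-\int_0^t\pr{p}{\pounds_{\xi_i}a}ds$. Thus the It\^o action can be stationary only in the degenerate situation where $\pounds_{\xi_i}^Tp=0$ for every $i$. Proposition \ref{converse} shows that the Stratonovich action imposes no such extra condition.

\section{Examples}\label{sec-ex}

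\paragraph{Compressible adiabatic flow.}
On $\mathbb R^3$, let $q=(b,\rho\,d^3x)$ consist of specific entropy and mass density, and take $\ell=\int\rho\big(\tfrac12|u|^2-e(\rho,b)\big)\,d^3x$. The variation that produces the momentum equation is
\[
\delta b=-f\,\eta\cdot\nabla b\,,\qquad\delta\rho=-f\,{\rm div}(\rho\eta)\,.
\]
Here $m=\rho u$ and $(\delta\ell/\delta q)\diamond q=\tfrac12\rho\nabla|u|^2-\nabla P$, with pressure $P=\rho^2\,\partial e/\partial\rho$. Since $[u,\eta]=(u\cdot\nabla)\eta-(\eta\cdot\nabla)u$, equation \eqref{weak-m} becomes
\[
d\int\rho\,u\cdot\eta\,d^3x
=\int\Big(\rho\,u\cdot(u\cdot\nabla)\eta+P\,{\rm div}\,\eta\Big)d^3x\,dt
-\sum_i\bigg(\int\rho\,u\cdot[\xi_i,\eta]\,d^3x\bigg)\circ dW_i\,.
\]
This is the weak form of Euler's momentum balance with transport noise.

\paragraph{Incompressible flow.}
Suppose that $u$, its variations and the $\xi_i$ are all required to be divergence free. Then $m=p\diamond q$ holds against divergence-free test fields. The commutator of two divergence-free fields is divergence free, so the proof of \eqref{weak-m} is unchanged for such $\eta$. The result is the usual weak formulation, in which the pressure does not appear.

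\section{Conclusions}\label{sec-concl}

The multiplier equation and the momentum equation are two cases of the single stationarity condition \eqref{master}. This removes the elimination lemma from the proof of the SEP theorem. Applying du Bois-Reymond's lemma to each path also avoids any passage to the limit inside a stochastic integral.

What survives of the earlier calculation is one use of the commutator formula \eqref{comm}. Some such input is unavoidable, since already in the deterministic theory the Clebsch variables can be eliminated only when the velocity acts through a Lie algebra action \cite{CoHo2009}.

\end{document}
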